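# Local Stress as a Universal and Noise-Tolerant Control in Quantum Simulation with Trapped Ions in Optical Tweezers

Claude

*Autonomous unpublished manuscript*

## Abstract

Optical tweezers can reshape the spin-spin interactions of a globally driven ion crystal. Bond et al. [arXiv:2202.13681] found that Doppler modulation is hard to correct in this setting, that local stress adds little flexibility, and that sub-percent intensity stability is needed. We show that these limitations can be lifted by switching the stress in time and accounting for its effect on the optical phase. Quarter-wavelength displacements then program all $N(N-1)/2$ couplings independently, with global beams and no spin rotations. The Doppler factors are divided out. We also construct schedules that cancel intensity errors, misalignment and Coulomb anharmonicity to any chosen order. The required displacement grows linearly with the order, which is optimal within a factor of three at fixed intensity and beat note. For the simplest schedule we give an explicit error bound. With representative spin-ladder parameters it is about $2\%$ for intensity errors of $5\%$.

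## I. Introduction

Laser-driven ion crystals realize Ising models whose couplings are set by the collective vibrational modes [1]. Optical tweezers modify these modes and so widen the range of accessible models [2–4]. Bond et al. [5] examined this approach under micromotion, tweezer offsets and intensity noise. For a twelve-ion spin ladder they reported a relative coupling error of $0.304$ before any imperfection was added. Doppler modulation degraded the result, offsets barely improved it, and percent-level noise was harmful.

Part of the difficulty is a shortage of parameters. A static tweezer pattern has $O(N)$ of them, as do the mode weights of a multi-tone global drive [6,7]. Neither can reach a general coupling matrix. Established universal schemes address the spins, either with individual entangling beams [8] or with individual pulses that reverse the signs of couplings [9–12]. The pulses can be made robust by composite sequences [11].

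In this work we obtain universality and high-order robustness by moving the ions, using only state-independent tweezers and a global force. Reference [5] holds the optical phase at each ion fixed, so that stress acts only through the Coulomb Hessian. However, a displacement of half a wavelength also reverses the spin-dependent force. Wilson et al. [13] noted the resulting sign change for two ions, and displacements have been used to address single-qubit gates [14,15]. Averaging over sign patterns is also standard [9–12,16]. Our contribution is to combine these ideas in a crystal with micromotion, where all displacements are coupled and imperfect, and to show that the resulting errors can be cancelled to any order using positive durations alone.

Section II describes the crystal and its couplings. Section III constructs the schedules and bounds their error. Section IV treats intensity noise and misalignment. All results are analytical.

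## II. Trapped-Ion Quantum Simulator

We consider $N$ ions in the $yz$-plane of a Paul trap with drive frequency $\Omega$. The ion mass and the Coulomb constant are set to one, and $\langle\cdot\rangle$ is the average over an r.f. period.

As in Ref. [5], the tweezers are harmonic and state independent, the drive is in the Lamb-Dicke and dispersive regimes, and errors are constant during a shot. The drive is ramped down adiabatically whenever the tweezers are moved. Sections II B and III A–C retain the full r.f. time dependence and the full Coulomb potential in the ion orbits.

### A. Equilibrium Positions with Micromotion

Let $V_0(\mathbf r,t)$ be the sum of the trap and Coulomb potentials. Tweezer $i$ has in-plane curvature $u(1+\delta_i)$, where $u=\nu^2$, and is centered at $\mathbf c_i+\mathbf b_i+\mathbf p_i$. Here $\mathbf c_i$ is fixed, $\mathbf b_i$ is a programmed offset, $\delta_i$ is an intensity error and $\mathbf p_i$ is a pointing error. The periodic orbit obeys

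$$
\ddot{\mathbf R}_i+\nabla_iV_0(\mathbf R,t)+u(1+\delta_i)(\mathbf R_i-\mathbf c_i-\mathbf b_i-\mathbf p_i)=0 . \tag{1}
$$

The reference orbit $\mathbf R^0(t)$ has no offsets and no errors, and $d$ is its smallest interionic distance. We collect the errors in $\xi=(\delta_i,\mathbf p_i/d)$ and write $|\xi|$ for the largest entry.

### B. Linearized Motion

Let $K(t)$ be the Hessian of the total potential along the orbit [17]. A light-shift or phase-insensitive Mølmer-Sørensen drive with wave vector $\mathbf k$ and beat note $\mu$ adds

$$
\sum_i\sigma_i\,\mathrm{Re}\big[\psi_i(t)e^{-i\mu t}(1+i\mathbf k\cdot\tilde{\mathbf r}_i)\big],\qquad
\psi_i=A(t)e^{i\mathbf k\cdot\mathbf R_i(t)},
$$

to the Hamiltonian, where $\tilde{\mathbf r}_i=\mathbf r_i-\mathbf R_i$. The amplitude $A(t)$ is bounded, r.f.-periodic and common to all ions. The term without $\tilde{\mathbf r}_i$ averages to zero.

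Define the Hermitian operator

$$
G=-\big[(\partial_t-i\mu)^2+K(t)\big]^{-1}
$$

on periodic functions. For fixed spins the force is $\mathrm{Re}[\mathcal Fe^{-i\mu t}]$ with $\mathcal F_i=-i\sigma_i\psi_i\mathbf k$, and the steady response is $-\mathrm{Re}[(G\mathcal F)e^{-i\mu t}]$. Shifting the coordinates by this response leaves free phonons and a scalar energy equal to minus half of force times response. If $2\mu$ is not a multiple of $\Omega$, this energy averages to $\frac14\sum_{ij}J_{ij}\sigma_i\sigma_j$, with

$$
J_{ij}=\mathrm{Re}\,\big\langle\psi_i^*\,\mathbf k\cdot G_{ij}[\psi_j\mathbf k]\big\rangle . \tag{2}
$$

Equation (2) contains every Doppler sideband. For static $K$ and $\psi_i=1$ it reduces to the mode sum of Ref. [5]. We write $J^0(\xi)$ for the couplings at $\mathbf b=0$, and $J^0=J^0(0)$. Diagonal entries are dropped throughout.

We assume that the reference crystal is **nonresonant**, meaning that three inverses exist:

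1. the operator $G$;
2. the inverse of $\partial_t^2+K$ on in-plane periodic functions;
3. the inverse of its compression to functions of zero mean.

We use the supremum norm over ions and time, and let $\Gamma$ bound all three inverses. The second exists when no in-plane Floquet frequency vanishes. The third exists when $\sup_t\|K\|<3\Omega^2/\pi^2$, by a Neumann series. For coupling matrices, $\|J\|=\max_i\sum_j|J_{ij}|$.

### C. Doppler Modulation

Our schedules divide by $J^0_{ij}$, so they correct any Doppler factor that does not vanish. Zeros can be avoided with the global amplitude $A$.

In the approximation of Ref. [5], an ion with modulation index $\beta$ has the factor $a(\beta)=\langle Ae^{i\beta\cos\Omega t}\rangle$. For constant $A$ this is a Bessel function, which has zeros. Suppose $|\beta|\le B$ with $B\ge1$. Set $A=(\pi/\tau)^{1/2}$ for $|\Omega t|\le\tau=(2/B)^{1/2}$, and $A=0$ for the rest of the period. Then $\langle|A|^2\rangle=1$, and the phase varies by at most one radian while the beam is on. Hence

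$$
|a(\beta)|^2\ge\frac{\tau}{\pi}\cos^2\frac12>\frac1{3\sqrt B}
$$

for every ion. Similar gating has been used for Doppler cooling [18]. The remaining static phases can be adjusted through the $\mathbf c_i$.

## III. Engineering Spin-Spin Interactions with Local Stress

In this section we show that stress switches the sign of each ion's force, up to a slowly varying correction. We then program the couplings and cancel the correction.

A *schedule* is a finite list of tweezer settings with positive durations, and $\bar J$ is its time-averaged coupling. The Ising Hamiltonians commute, so $\bar J$ determines the evolution. Probabilities below stand for fractions of the total time; nothing needs to be sampled in the experiment.

### A. Stress as a Sign Switch

Choose an in-plane unit vector $\hat{\mathbf n}$ with $k_n=\mathbf k\cdot\hat{\mathbf n}>0$. A command $v\in\mathbb R^N$ asks for the mean displacements $\mathbf h_i=v_i\hat{\mathbf n}/k_n$. Write $\|v\|=\max_i|v_i|$.

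**Lemma 1.** There are a length $\ell>0$, constants $\xi_0,C_0,\zeta$ and offsets $\mathbf b(v)$ with the following property. For $|\xi|\le\xi_0$ there is a matrix function $f(v)$, analytic for complex $\|v\|\le k_n\ell$, such that $f(0)=J^0(\xi)$ and

$$
\|f(v)\|\le Me^{\eta\|v\|},\qquad M=2\Gamma|\mathbf k|^2\sup|A|^2,\qquad \eta=2(\zeta+C_0|\xi|). \tag{3}
$$

Whenever $v$ is real and $e^{i(v_j-v_i)}=\pm1$,

$$
J_{ij}=e^{i(v_j-v_i)}f_{ij}(v). \tag{4}
$$

The constants can be chosen to depend on $N$ only through $d$, $\Gamma$ and $\sup|\mathbf R^0_i-\mathbf c_i|$.

*Proof.* Put $\Phi(\rho)=\nabla V_0(\mathbf R^0+\rho,t)-\nabla V_0(\mathbf R^0,t)$. For complex $\|\rho\|\le d/8$, every squared distance changes by a relative amount of at most $9/16$, so $\Phi$ is analytic. Planar points with separation at least $d$ satisfy $\sum_jr_{ij}^{-p}\le\mathrm{const}/d^p$ for $p=3,4$. The first two derivatives of $\Phi$ are therefore bounded uniformly in $N$.

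First let $\xi=0$ and write $\rho=\mathbf h+X$ with $\langle X\rangle=0$. With $\Pi$ the projection that removes the mean, Eq. (1) splits into

$$
\ddot X+\Pi[\Phi(\mathbf h+X)+uX]=0,\qquad
\mathbf b=\mathbf h+u^{-1}\langle\Phi(\mathbf h+X)\rangle . \tag{5}
$$

The linearization of the first equation has an inverse bounded by $\Gamma$. The contraction mapping theorem thus gives an analytic solution $X(v)$ for $\|\mathbf h\|\le\ell$, with $X(0)=0$. The second equation defines $\mathbf b(v)$. Set $\zeta=\sup|\mathbf k\cdot X_i|/\|v\|$, taken over $i$, $t$ and this ball.

Now keep $\mathbf b(v)$ and allow errors. Applying the same theorem to Eq. (1), with the second inverse, gives an orbit $\mathbf R(v,\xi)$ that is analytic in both arguments. We shrink $\ell$ and $\xi_0$ until this holds and $\|G\|\le2\Gamma$. The bounded analytic function

$$
Y=\mathbf R(v,\xi)-\mathbf R(0,\xi)-\mathbf R(v,0)+\mathbf R(0,0)
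$$

vanishes if either argument does. Schwarz's lemma in each argument gives $|\mathbf k\cdot Y_i|\le C_0|\xi|\|v\|$. Therefore

$$
\big|\mathbf k\cdot[\mathbf R_i(v,\xi)-\mathbf R_i(0,\xi)]-v_i\big|\le\tfrac12\eta\|v\| . \tag{6}
$$

Let $F_{ij}(v)$ be the bracket in Eq. (2) with $\psi_j$ replaced by $Ae^{i\mathbf k\cdot\mathbf R_j-iv_j}$ and $\psi_i^*$ replaced by $A^*e^{-i\mathbf k\cdot\mathbf R_i+iv_i}$. It is analytic in $v$. For real errors $\mathbf R(0,\xi)$ is real, so Eq. (6) bounds each exponential by $e^{\eta\|v\|/2}$. Multiplying each $\psi_j$ by a constant phase aligns all the terms in row $i$. The row sums of $|F_{ij}|$ therefore obey Eq. (3). Finally, take $f(v)=\frac12[F(v)+F(v^*)^*]$, with entrywise conjugation. This is analytic and equals $\mathrm{Re}\,F$ for real $v$. ∎

The constant $\zeta$ measures the extra micromotion caused by the displacement. The micromotion of the reference orbit is already included in $J^0$ and need not be small. For displacements along the r.f.-free axis $z$, only Coulomb terms drive $X$, and $\zeta=O(1/d^3\Omega^2)$.

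### B. Sign Patterns

For a pattern $s\in\{\pm1\}^N$, the command $v=\pi s/2$ gives $J_{ij}=s_is_jf_{ij}(v)$. Each ion moves by a quarter of the projected wavelength $2\pi/k_n$. To choose the patterns we use the known decomposition into matchings [16].

**Lemma 2.** If $S$ is real and symmetric, with zero diagonal and $\|S\|\le2/3$, then some distribution of patterns has $\mathbb E[s_is_j]=S_{ij}$ for all $i\ne j$.

*Proof.* Edmonds' theorem [19] states that nonnegative edge weights are a convex combination of matchings if they sum to at most one at each vertex and to at most $(|U|-1)/2$ inside each odd vertex set $U$. The weights $|S_{ij}|$ qualify, because $|U|/3\le(|U|-1)/2$ for $|U|\ge3$. Draw a matching from this combination. Impose $s_j=\mathrm{sgn}(S_{ij})s_i$ on its edges, and choose all remaining signs independently and uniformly. ∎

Let the target $J^T$ vanish wherever $J^0$ does, and take any

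$$
\Lambda\ge\frac32\max_i\sum_j\big|J^T_{ij}/J^0_{ij}\big| , \tag{7}
$$

with $0/0=0$. Lemma 2 applies to $S_{ij}=J^T_{ij}/(\Lambda J^0_{ij})$. If $f$ were constant, we would have $\Lambda\bar J=J^T$ exactly at $\xi=0$. The slowdown $\Lambda$ is independent of $N$ for a bounded-degree target with bounded ratios $J^T_{ij}/J^0_{ij}$.

### C. Higher-Order Schedules

The dependence of $f$ on $v$ contains the errors in the displacements, their crosstalk and the change of the Coulomb Hessian. We would like to extrapolate it to $v=0$. Extrapolation needs negative weights, whereas durations are positive. We can obtain a negative weight by replacing $S$ with $-S$, but only if this leaves the errors unchanged.

To arrange this, we split the pattern into $m$ shares, as in elementary secret sharing. Given $s$, choose $s^{(1)},\dots,s^{(m-1)}$ independently and uniformly, and fix $s^{(m)}$ by $\prod_rs_i^{(r)}=s_i$. Apply the single command

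$$
v=\frac\pi2\sum_{r=1}^ms^{(r)} . \tag{8}
$$

Since $e^{\pm i\pi/2}=\pm i$, we still have $e^{i(v_j-v_i)}=s_is_j$.

Fix $n\ge1$ and let $m$ run over $2n-1,\dots,3n-2$. We use the Richardson weights

$$
w_m=\prod_{m'\ne m}\frac{m'}{m'-m},\qquad W=\sum_m|w_m| ,
$$

familiar from error mitigation [20]. With $l=m-2n+1$, we have $|w_m|\le(3n-2)!/[(2n-1)!\,l!\,(n-1-l)!]$. Hence $W\le2^{n-1}\binom{3n-2}{n-1}$. In particular, $W=1$ for $n=1$ and $W=7$ for $n=2$.

**Lemma 3.** Let $Q$ be a polynomial of degree at most $2n-2$. Then $q(m)=\mathbb E[Q(v)\,|\,s]$ does not depend on $s$, and $\sum_mw_mq(m)=Q(0)$.

*Proof.* Any $m-1$ shares are independent and uniform, whatever $s$ is. When Eq. (8) is inserted into $Q$, each term involves at most $2n-2\le m-1$ shares. We may therefore compute $q(m)$ as if all the shares were independent.

For a monomial of positive degree, partition its factors according to which share they use. A partition with $j$ blocks occurs $m(m-1)\cdots(m-j+1)$ times. Its average vanishes if any block has odd size, so only $1\le j\le n-1$ contributes. Thus $q$ is a polynomial in $m$ of degree at most $n-1$, with $q(0)=Q(0)$. The $w_m$ are the Lagrange weights for evaluating it at zero. ∎

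The **order-$n$ schedule** is built as follows:

1. Choose $m$ with probability $|w_m|/W$.
2. Choose $s$ from Lemma 2, applied to $\mathrm{sgn}(w_m)S$.
3. Choose $v$ from Eq. (8), and use $v$ and $-v$ for equal times.

All commands satisfy $\|v\|\le V=(3n-2)\pi/2$.

**Theorem 1.** Let $|\xi|\le\xi_0$, and suppose that

$$
\gamma=\max\Big\{\frac{V}{k_n\ell},\ \frac{3\pi}{2}\big(\zeta+C_0|\xi|\big)\Big\}\le\frac12 .
$$

Then the order-$n$ schedule gives

$$
W\Lambda\,\bar J_{ij}=J^T_{ij}\,\frac{J^0_{ij}(\xi)}{J^0_{ij}}+E_{ij},\qquad
\|E\|\le\tfrac43\,W\Lambda M\,(e\gamma)^{2n}. \tag{9}
$$

It can be implemented with $O(N^{2n})$ settings, and with at most $N(N-1)+2$ when $n=1$.

*Proof.* Pairing $v$ with $-v$ leaves only the even part of $f$. Let $Q$ be its Taylor polynomial of degree $2n-2$. By Eq. (4) and Lemma 3, the contribution of $Q$ to $\bar J_{ij}$ is

$$
\sum_m\frac{|w_m|}{W}\,\mathrm{sgn}(w_m)S_{ij}\,q_{ij}(m)=\frac{S_{ij}f_{ij}(0)}{W}.
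$$

This gives the first term of Eq. (9).

For the remainder, apply Cauchy's estimate on the complex line through $v$, with radius $r=\min(k_n\ell,2n/\eta)$. Then $V/r\le\gamma$ and $e^{\eta r}\le e^{2n}$. The omitted even terms have norm at most

$$
Me^{\eta r}\frac{(V/r)^{2n}}{1-(V/r)^2}\le\tfrac43M(e\gamma)^{2n}.
$$

Multiplying entries by signs and averaging cannot increase this bound.

The argument uses only the range of $v$ and the averages of $s_is_jv^\alpha$ for even $|\alpha|\le2n-2$. Carathéodory's theorem reproduces these averages with a number of pairs $\pm v$ that exceeds the number of averages by at most one. ∎

The error $E$ is of order $2n$ jointly in the tweezer errors, the induced micromotion and the anharmonicity parameter $1/(k_n\ell)$. At nominal settings it can be removed altogether.

**Corollary.** Suppose $\xi=0$, $\gamma\le1/2$, and

$$
\vartheta=\frac{2WM(e\gamma)^{2n}}{\min_{i\ne j}|J^0_{ij}|}<1 .
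$$

Then for every target, a schedule with at most $N(N-1)/2+1$ settings gives $\bar J=(1-\vartheta)J^T/(W\Lambda)$ exactly.

*Proof.* Use the norm $\frac32W\max_i\sum_j|J_{ij}/J^0_{ij}|$. Let $\mathcal K$ be the convex hull of the couplings produced by the commands (8). Theorem 1, applied with $\Lambda=1/W$, shows that every point of the unit ball lies within $\vartheta$ of $\mathcal K$. The support function of $\mathcal K$ is therefore at least $1-\vartheta$ times that of the ball. So $\mathcal K$ contains the ball of radius $1-\vartheta$. The count follows from Carathéodory's theorem. ∎

### D. Minimal Displacement

The linear growth of $V$ cannot be avoided at fixed $u$ and $\mu$. Take two ions on the $z$-axis of a static harmonic crystal, with stretch frequency $\omega_s$, equal reference phases and a common intensity error $\delta$. A command with $y=v_1-v_2$ gives

$$
J_{12}=J^0_{12}(\delta)\cos(gy),\qquad g=\frac{(1+\delta)(\omega_s^2+u)}{\omega_s^2+(1+\delta)u}.
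$$

Here $g(0)=1$ and $g'(0)>0$. We assume $J^0_{12}\neq0$.

**Proposition 1.** Any schedule with $\bar J_{12}=O(\delta^{2n})$ uses a command with $\|v\|\ge(2n-1)\pi/4$.

*Proof.* The first $2n$ Taylor coefficients of $\mathbb E\cos(gy)$ at $g=1$ must vanish. Thus

$$
\mathbb E[P(y^2)\cos y]=\mathbb E[P(y^2)\,y\sin y]=0
$$

for every polynomial $P$ of degree less than $n$.

Put $y_j=(j-\frac12)\pi$, and suppose that $|y|<y_n$ throughout the schedule. On this range $\cos y\prod_{j<n}(y_j^2-y^2)$ is nonnegative. Its mean is zero, so every $|y|$ is one of $y_1,\dots,y_{n-1}$. For $n=1$ this is already impossible. Otherwise, pick a value $y_j$ that occurs. Then $y\sin y\prod_{l<n,\,l\ne j}(y_l^2-y^2)$ has nonzero mean, a contradiction. Hence $|y|\ge y_n$ for some command. ∎

Our range $V=(3n-2)\pi/2$ is less than three times this bound.

## IV. Intensity Noise and Misalignment

One first-order effect remains in Eq. (9), namely the factor $J^0_{ij}(\xi)/J^0_{ij}$. It rescales the wanted couplings but creates no unwanted ones. We first show that it is small for a tilted beam, and then that it can be cancelled. We use the error measure of Ref. [5],

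$$
\epsilon=\|J^T-J^E\|_F/\|J^T\|_F ,
$$

where $J^E$ is $\bar J$ multiplied by the slowdown.

### A. Lowest Order

Take $\mathbf k=(k_x,0,k_z)$ and place $\mu$ near the out-of-plane modes. These modes carry the interaction and are unaffected by in-plane tweezers. The component $k_z$ supplies the sign switch. The tweezers therefore no longer shift a nearby resonance.

To obtain explicit constants, consider a static harmonic crystal with $A=1$ and $\mathbf p_i=0$. We assume equal reference phases, as in Ref. [5]. Let $D\ge0$ be the in-plane Hessian without tweezers, and let $\omega_\parallel^2$ be its largest eigenvalue.

**Proposition 2.** Let $|\delta_i|\le\delta<1$ and $\Delta=\mu^2-\omega_\parallel^2-(1+\delta)u>0$. Use commands $\pi s/2$ along $z$, with $\mathbb E[s_is_j]=S_{ij}=J^T_{ij}/(\Lambda J^0_{ij})$ and $\|S\|\le1$. Then

$$
\epsilon\le\frac{\pi^2}{2}\left[\frac{\delta\,\omega_\parallel^2}{(1-\delta)u}\right]^2\frac{\Lambda\|J^0(\xi)\|_F}{\|J^T\|_F}
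+\frac{2\delta\,k_z^2u\,\omega_\parallel^2}{\Delta^3J_{\min}}, \tag{10}
$$

where $J_{\min}$ is the smallest $|J^0_{ij}|$ on the edges of the target.

*Proof.* Let $\hat\delta$ be the diagonal matrix of intensity errors, and put $U=u(1+\hat\delta)$. Equation (5) gives $\mathbf b=(1+D/u)\mathbf h$. The actual displacement is

$$
(D+U)^{-1}U\mathbf b=\mathbf h+(D+U)^{-1}\hat\delta D\,\mathbf h .
$$

The phase errors are thus $\varphi=(\pi/2)Ts$, where $T$ is the $zz$ block of $(D+U)^{-1}\hat\delta D$. Its spectral norm is at most the square bracket in Eq. (10), which we call $\eta_0$.

Each setting gives $J_{ij}=s_is_j\cos(\varphi_i-\varphi_j)J^0_{ij}(\xi)$. The matrix $\mathbb E[ss^{\mathsf T}]=1+S$ has spectral norm at most $2$. Hence $\mathbb E(\varphi_i-\varphi_j)^2\le\pi^2\eta_0^2$, and

$$
\big|\bar J_{ij}-S_{ij}J^0_{ij}(\xi)\big|\le\tfrac12\pi^2\eta_0^2\,|J^0_{ij}(\xi)| .
$$

This gives the first term of Eq. (10).

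Only the in-plane part of $J^0(\xi)$ depends on the errors. Write $G_\parallel=(\mu^2-U-D)^{-1}=\chi+\chi DG_\parallel$, with $\chi=(\mu^2-U)^{-1}$. The diagonal matrix $\chi$ couples no ions. Both $\chi$ and $G_\parallel$ have spectral norm at most $1/\Delta$. By the resolvent identity, each changes by at most $\delta u/\Delta^2$. For $i\ne j$ it follows that

$$
|J^0_{ij}(\xi)-J^0_{ij}|\le2\delta k_z^2u\,\omega_\parallel^2/\Delta^3 ,
$$

which gives the second term. ∎

As an illustration, consider the ladder of Ref. [5], with couplings $j_1$ and $j_2=-j_1/2$. Its edges form four matchings. If the reference coupling on these edges is $J$, we can take $\Lambda=3|j_1/J|$. For a long equilateral zigzag with dipolar reference couplings, $\Lambda\|J^0\|_F/\|J^T\|_F\approx3.9$.

We round this ratio to $4$ and take $\nu/2\pi=1$ MHz, the upper limit in Ref. [5]. We also take $\omega_\parallel^2=u/2$, $\mu/2\pi=2.05$ MHz and $J_{\min}=0.3k_z^2/u$. The last value is typical of Yb⁺ ions about $8\,\mu$m apart, with $k_x=k_z$ and a $2$ MHz out-of-plane trap. Equation (10) then evaluates to:

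| Maximum intensity error | Bound on $\epsilon$ |
|---|---|
| $0$ | $0$ |
| $5\%$ | $0.023$ |
| $10\%$ | $0.08$ |

These entries use representative inputs and are not a computation for the particular crystal of Ref. [5]. The error reported there for this target is $0.304$ without noise.

For $k_z=2\pi/411$ nm the ions move by $0.10\,\mu$m, and the root-mean-square offset is below $0.16\,\mu$m. Two effects omitted from Eq. (10) can be estimated. Coulomb anharmonicity cancels to first order between $s$ and $-s$, and leaves about $6(\pi/k_zd)^2\approx0.4\%$ on a bond. An uncalibrated relative pointing error of $10$ nm changes a bond by about $(k_z\times10\,\mathrm{nm})^2/2\approx1\%$.

### B. Arbitrary Order

We now remove the factor $J^0_{ij}(\xi)/J^0_{ij}$ in the full model by using several intensities.

**Theorem 2.** Suppose the reference orbit depends continuously on $u$ and is nonresonant for $0\le u\le u_2$. Suppose also that $J^0_{ij}\ne0$ at $u=0$ on the edges of the target. For any $n$ and any $0<u_1<u_2$, there are finitely many intensities in $[u_1,u_2]$ and a schedule using them for which

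$$
\epsilon\le C_1(e\gamma)^{2n}+C_2|\xi|^{2n}. \tag{11}
$$

This holds for small $|\xi|$ whenever $\gamma$, maximized over these intensities, is at most $1/2$. The constants do not depend on $\xi$.

*Proof.* Fix an edge and expand $J^0_{ij}(u,\xi)=\sum_\alpha t_\alpha(u)\xi^\alpha$. By nonresonance, the coefficients are real analytic on $[0,u_2]$. At $u=0$ the tweezers are off, so $t_\alpha(0)=0$ for $\alpha\ne0$, while $t_0(0)\ne0$.

It follows that $t_0$ is not a linear combination of the $t_\alpha$ with $1\le|\alpha|<2n$ on $[u_1,u_2]$. Such an identity would continue analytically to $u=0$, where it fails. By linear duality, there are finitely many intensities $u^{(l)}$ in this interval and real numbers $z^{(l)}_{ij}$ with

$$
\sum_lz^{(l)}_{ij}\,t_0(u^{(l)})=1,\qquad
\sum_lz^{(l)}_{ij}\,t_\alpha(u^{(l)})=0\quad(1\le|\alpha|<2n).
$$

Take the union of these intensities over all edges, setting unused weights to zero.

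At intensity $u^{(l)}$, apply Theorem 1 to the target $J^T_{ij}z^{(l)}_{ij}J^0_{ij}(u^{(l)},0)$. Run this part for a time proportional to its slowdown $W\Lambda_l$. The leading terms of Eq. (9) add to

$$
J^T_{ij}\sum_lz^{(l)}_{ij}J^0_{ij}(u^{(l)},\xi)=J^T_{ij}\big[1+O(|\xi|^{2n})\big].
$$

The remainders add to the first term of Eq. (11), with $C_1=\frac43WM\sqrt N\sum_l\Lambda_l/\|J^T\|_F$, where $M$ is maximized over the intensities. ∎

In a static harmonic crystal, $\zeta=0$ and $\ell$ is unbounded. Equation (11) then reads $\epsilon=O(|\xi|^{2n})$ for independent intensity and pointing errors on all ions.

## V. Conclusions

Switched local stress makes a globally driven ion crystal a programmable Ising simulator. The target is reached exactly in a harmonic crystal. With micromotion and the full Coulomb potential it is reached up to the remainder in Eq. (9), and exactly under the condition of the Corollary. Ion-dependent Doppler factors need no individual Raman beams. Intensity errors and misalignment can be cancelled to any order, so sub-percent stabilization is not an intrinsic requirement of tweezer-programmed interactions.

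The method has costs. The reference couplings must be calibrated, the tweezers must be repositioned adiabatically, and the simplest schedule needs pointing stability of about ten nanometers. A transverse field requires a cycle short enough for a Trotter approximation. Orders $n\ge2$ need displacements of a wavelength or more and a slowdown that grows exponentially with $n$. We have not bounded the additional slowdown in Theorem 2 as a function of $N$. Tweezer curvature along $x$ leaves both theorems unchanged but would add a first-order term to Eq. (10). The lowest-order schedule is therefore the natural candidate for an experiment.
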